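\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\gen}{\mathcal L}
\newcommand{\dir}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\title[A continuum of exponents for the current and tagged particle]{A Continuum of Exponents for the Current and Tagged Particle in a Reversible Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the fluctuation exponent of the tagged particle and of the current in a nearest neighbor exclusion process on $\Z$ with an explicit finite range constraint. The dynamics is translation invariant, and every Bernoulli product measure is reversible and ergodic. At density $\rho$ both variances grow like $t^{\gamma(\rho)+o(1)}$. Above a critical density $\rho_c\approx0.174$ they are of order $\sqrt t$, as in the symmetric simple exclusion process. Below $\rho_c$ the exponent $\gamma(\rho)$ is given by a closed formula and takes every value in $(0,1/2)$. Hence the $t^{1/4}$ law of single-file diffusion does not follow from reversibility and ergodicity. We also show that strictly positive rates rule out such slow growth, with or without reversibility.
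\end{abstract}

\maketitle

\section{Introduction}

A basic question about interacting particles is how far one \emph{tagged} particle travels in a long time. On the line, when the particles cannot pass each other, the classical answer is $t^{1/4}$. Harris \cite{harris} found this law for colliding Brownian motions. Arratia \cite{arratia} proved it for the symmetric simple exclusion process (SSEP), in which particles perform nearest neighbor random walks on $\Z$ and never share a site.

For the SSEP the law is now understood in great detail. The current through a bond lives on the same scale \cite{df}, and both quantities converge to fractional Brownian motion \cite{ps}. Large deviations were obtained by Sethuraman and Varadhan \cite{sv}. Moderate deviations were obtained by Xue and Zhao \cite{xz}, whose article is the starting point of the present one. Much of the interest of these results lies in their expected universality. According to macroscopic fluctuation theory, a diffusive single-file system enters only through its diffusion coefficient and its mobility, while the exponent $1/4$ stays the same \cite{kms}. One would therefore like to know which hypotheses on the microscopic dynamics force this exponent. The natural candidates are translation invariance, finite range, reversibility with respect to product measures, and ergodicity.

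The main result of this article, Theorem \ref{thm:main_1}, shows that these hypotheses do not determine the exponent at all. They imply that the displacement is at most of order $t^{1/4}$, but every exponent in $(0,1/4]$ occurs, and does so in a single model as the density varies. We compute the exponent at every density and locate the transition exactly. The second result, Theorem \ref{thm:main_2}, is a short complement which shows that some jump rates have to vanish in any such example.

The mechanism is as follows. Call the gap between two consecutive particles large if it contains at least two holes, which has probability $\alpha=(1-\rho)^2$. In our model a particle between two large gaps cannot move. Moreover, a string of $L$ large gaps can be opened only from its left end, like a zipper, and all the opened gaps must stay small until the zipper reaches the other end. Such a string occurs with probability $\alpha^L$, and it should stop the current for a time $(\alpha/(1-\alpha))^L$. The strings that survive up to time $t$ are then at distance $t^\gamma$ from each other, where
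\[
\gamma=\frac{\log(1/\alpha)}{\log(\alpha/(1-\alpha))}.
\]
If $\gamma<1/2$, they confine the tagged particle to fluctuations of order $t^{\gamma/2}$.

This picture gives the upper bound rather quickly. The matching lower bound is the main difficulty, for two reasons. First, the obstacles are made of the conserved quantity, so opening one releases many holes. To obtain the correct exponent, these holes must be spread over a large region, which contains further obstacles. Second, it is too expensive to carry each hole across each obstacle separately. We construct instead a flow in which an obstacle is removed gradually while the transported hole approaches it, and is restored after the hole has passed.

\medskip

{\it Related work}. Exclusion processes with constraints were introduced as models of glasses by Kob and Andersen \cite{ka}, and it is an old question whether diffusion can stop while the dynamics remains ergodic, \emph{cf.}~\cite{tbf}. Positivity of the diffusion or self-diffusion coefficient has been proved for several families of models \cite{bt,blt,sh1}. Shapira \cite{sh2} recently classified kinetically constrained lattice gases in dimension one according to their ergodicity, and studied their diffusivity. In that literature the constraint is assumed to be monotone in the configuration, as in \cite{sh1}. Ours is not monotone, and it was designed for the present purpose.

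Subdiffusion without disorder has been found in several physical models. For the XNOR constraint it comes from additional conservation laws \cite{swvf}. For the Fredkin constraint at half filling, the dynamical exponent has been estimated numerically \cite{swvf} and bounded below by $5/2$ \cite{msgv}. Chains that conserve a group valued quantity can relax exponentially slowly \cite{bgkl}. In a model with continuous local densities, mobile regions are subdiffusive in the limit of maximal density \cite{bbl,jsm}. Continuously varying exponents caused by rare regions are familiar when the disorder is put in by hand \cite{fjl,dho}, and Biskup and Pan \cite{bp} showed that heavy tailed closed periods make a random walk on dynamical percolation subdiffusive. In our model the particles create such an environment by themselves.

We borrow several ideas. The zipper is that of Kittel \cite{kittel}, and the rule that restores ergodicity imitates the East model \cite{je}. The upper bound uses the time reversal argument of De Masi, Ferrari, Goldstein and Wick \cite{dfgw}. The lower bound uses comparison of Dirichlet forms along random paths \cite{dsc}, organized through multistep moves as in \cite{sh1}. The passage between current and tagged particle is the one used in \cite{df,sv,xz}.

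\medskip

Section \ref{sec:results} defines the model and states the results. In Section \ref{sec:proofmain2} we give the short proof of Theorem \ref{thm:main_2}. Section \ref{sec:proofmain1} contains the proof of Theorem \ref{thm:main_1}.

\section{Notation and Results}\label{sec:results}

We consider Markov processes on $\{0,1\}^{\Z}$ with generator
\begin{equation}\label{generator}
\gen f(\eta)=\sum_{x\in\Z}c_x(\eta)\big\{f(\eta^{x,x+1})-f(\eta)\big\}.
\end{equation}
Here $\eta^{x,x+1}$ is $\eta$ with the occupations of $x$ and $x+1$ exchanged, and the rates $c_x\ge0$ are the translates of one local function. Fix $\rho\in(0,1)$ and put
\[
\theta=1-\rho,\qquad \alpha=\theta^2 .
\]
Let $\nu_\rho$ be the Bernoulli product measure of density $\rho$, and let $\nu_\rho^*=\nu_\rho(\,\cdot\,|\,\eta(0)=1)$. We write $\P$ and $\E$ for the process started from $\nu^*_\rho$.

Label the particles in increasing order by $x_i$, $i\in\Z$, with $x_0=0$ at time zero. The order is preserved by the dynamics. The tagged particle is $X(t)=x_0(t)$, and $J_{-1,0}(t)$ is the net current from $-1$ to $0$ during $[0,t]$.

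The $i$-th \emph{gap} is $g_i=x_{i+1}-x_i-1$. Let $\delta_i$ be the $i$-th unit vector. A jump of particle $i$ to the right or to the left changes $g$ into
\[
g^{i,\pm}=g\pm(\delta_{i-1}-\delta_i),
\]
so that one hole passes between two neighboring gaps. Denote the rate of this jump by $c_{i,\pm}(g)$. The gaps form a Markov process $g(t)$ with bounded finite range rates, constructed as in \cite[Chapter I]{liggett}. Its initial law is the product measure $\mu$ with $\mu(g_i=k)=\rho\theta^k$, $k\ge0$. We write $E$ for expectation under $\mu$, and define
\begin{align*}
\dir(F)&=\frac12\sum_{i,\pm}E\Big[c_{i,\pm}(g)\big(F(g^{i,\pm})-F(g)\big)^2\Big],\\
Q(f)&=\sum_{i,\pm}E\Big[c_{i,\pm}(g)\big(\pm\one_{\{i=0\}}+f(g^{i,\pm})-f(g)\big)^2\Big].
\end{align*}
Thus $Q(f)$ is the mean quadratic variation per unit time of $x_0+f(g)$. Finally, let $\xi(k)=\theta^{-1}\one_{\{k\ge1\}}-1$. If $e$ has the law of $g_0$, then for bounded $F$,
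\begin{equation}\label{ibp}
E[\xi(e)F(e)]=E[F(e+1)-F(e)],\qquad E[\xi(e)]=0,\qquad E[\xi(e)^2]=\rho/\theta .
\end{equation}
The constants $c,C\in(0,\infty)$ may depend on $\rho$ and on other fixed parameters, and may change from line to line.

\subsection{A reversible process with a continuum of exponents.}
A gap is \emph{small} if it equals $0$ or $1$, and \emph{large} otherwise. We refer to this as its \emph{type}. Particle $i$ performs the following jumps at rate one, and no others.
\begin{itemize}
\item[(R1)] Any jump that changes the type of neither $g_{i-1}$ nor $g_i$, provided that at least one of these two gaps is small.
\item[(R2)] The jumps $(1,1)\leftrightarrow(0,2)$ of the pair $(g_{i-1},g_i)$, provided that one of the following conditions holds at $i$:
\begin{itemize}
\item[(a)] $g_{i+1}$ is large;
\item[(b)] the first large gap to the right of $g_i$ is $g_{i+2}$ or $g_{i+3}$, it equals $2$, and the gap after it is small.
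\end{itemize}
\end{itemize}
These rules look at a bounded number of sites around the jumping particle. They therefore define a generator of the form \eqref{generator} with $c_x\in\{0,1\}$. The reverse of an allowed jump is allowed. Hence $\nu_\rho$ is reversible for the exclusion process and $\mu$ is reversible for the gap process, with Dirichlet form $\dir$.

Let $\rho_c=0.1739\ldots$ be the root in $(0,1)$ of $(1-\rho)^6+(1-\rho)^2=1$, and set
\[
\gamma(\rho)=
\begin{cases}
\dfrac{\log(1/\alpha)}{\log\big(\alpha/(1-\alpha)\big)}, & 0<\rho\le\rho_c,\\[3mm]
1/2, & \rho_c<\rho<1.
\end{cases}
\]
The function $\gamma$ is continuous, and it increases strictly from $0$ to $1/2$ on $(0,\rho_c]$.

\begin{theorem}\label{thm:main_1}
Consider the process defined by {\rm(R1)} and {\rm(R2)}. For every $\rho\in(0,1)$ the reversible measure $\nu_\rho$ is ergodic. If $Z(t)$ stands for either $X(t)$ or $J_{-1,0}(t)$, then
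\[
\lim_{t\to\infty}\frac{\log\E[Z(t)^2]}{\log t}=\gamma(\rho).
\]
More precisely, the following bounds hold for all large $t$.
\begin{itemize}
\item[(i)] If $\rho>\rho_c$, then $\E[Z(t)^2]\le C\sqrt t$ and $\P\big(|Z(t)|\ge c\,t^{1/4}\big)\ge c$.
\item[(ii)] If $\rho\le\rho_c$, then $\E[Z(t)^2]\le C\,t^{\gamma(\rho)}\log t$. Moreover, for every $0<s<\gamma(\rho)$ there is $c>0$ such that $\P\big(|Z(t)|\ge c\,t^{s/2}\big)\ge c$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof of the bound $\E[Z(t)^2]\le C\sqrt t$ applies to every generator \eqref{generator} that is reversible for $\nu_\rho$. Thus the positive growth exponents of the variance in this class are exactly the points of $(0,1/2]$, even if ergodicity is required. We do not identify the limit law of $Z(t)$, nor the factor $t^{o(1)}$ when $\rho\le\rho_c$.
\end{remark}

\begin{remark}
In \cite{xz} it is shown that, for the SSEP, $Z(TN^2)/a_N$ satisfies a moderate deviation principle with speed $a_N^2/N$ and a quadratic rate function. In our model, let $\rho<\rho_c$ and $\sqrt N\ll a_N\ll\sqrt{N\log N}$. By Chebyshev's inequality, for every $\delta>0$,
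\[
\lim_{N\to\infty}\frac{N}{a_N^2}\log\P\big(|Z(TN^2)|>\delta a_N\big)=-\infty .
\]
On these scales the rate function is therefore infinite away from the origin.
\end{remark}

\subsection{Positive rates.}
The next result assumes neither reversibility, nor attractiveness, nor a gradient condition.

\begin{theorem}\label{thm:main_2}
Consider a generator \eqref{generator} such that $c_x(\eta)\ge c_*>0$ whenever $\eta(x)\neq\eta(x+1)$, and such that $\mu$ is stationary for the gap process. Then $\sup_{s\le t}\Var X(s)\ge c\sqrt t$ for all $t\ge1$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main_2}}\label{sec:proofmain2}

We split the variance into a part due to the initial configuration and a part due to the dynamics, and show that they cannot both be small.

\begin{proof}[Proof of Theorem \ref{thm:main_2}]
Put $V=\sup_{s\le t}\Var X(s)$ and $f_s(g)=\E[X(s)\,|\,g(0)=g]$. Then $\Var f_s\le V$ for $s\le t$. The process $X(s)+f_{t-s}(g(s))$, $0\le s\le t$, is a square integrable martingale that ends at $X(t)$. Summing the squares of its jumps and using stationarity, we get
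\begin{equation}\label{qv}
V\ge\int_0^tQ(f_s)\,ds .
\end{equation}

Fix $s\le t$ and let $u_i=E[f_s(g+\delta_i)-f_s(g)]$. By \eqref{ibp} and Bessel's inequality, $\|u\|^2:=\sum_iu_i^2\le(\rho/\theta)V$. A jump of particle $i$ to the right takes $g+\delta_i$ to $g+\delta_{i-1}$. Keeping only these jumps and applying Jensen's inequality,
\[
Q(f_s)\ge c_*\theta z^2,\qquad\text{where}\quad z=\Big(\sum_i\big(\one_{\{i=0\}}+u_{i-1}-u_i\big)^2\Big)^{1/2} .
\]
Now $u_0^2\le\sum_{i\ge1}|u_{i-1}^2-u_i^2|\le2z\|u\|$, and the same bound holds for $u_{-1}^2$. Therefore
\[
1\le z+|u_0|+|u_{-1}|\le z+2\sqrt{2z\|u\|},
\]
which gives $z^2\ge c/(1+V)$. By \eqref{qv}, $V(1+V)\ge ct$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main_1}}\label{sec:proofmain1}

From now on the dynamics is given by (R1) and (R2), and all intervals are intervals of gap indices. We prove ergodicity in Subsection \ref{subsec:moves} and the upper bounds for $X(t)$ in Subsection \ref{subsec:upper}. The lower bounds occupy Subsections \ref{subsec:blocks}--\ref{subsec:lower}, and the current is treated in Subsection \ref{subsec:current}.

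\subsection{Multistep moves and ergodicity.}\label{subsec:moves}
A \emph{run} is a maximal interval of large gaps, and its \emph{end} is its rightmost point. An interval is \emph{open} if it does not contain two consecutive large gaps.

\begin{lemma}\label{lem:moves}
Let $a<y$. Let $g$ and $g'$ differ only at $a$ and $y$, with $g_a+g_y=g'_a+g'_y$ and with $g_a,g'_a$ large. Assume one of the following:
\begin{itemize}
\item[(i)] $[a,y]$ is open, and $g_y$ and $g'_y$ have the same type;
\item[(ii)] $[a,y-1]$ is open, $g_{y-1}$ is small, and {\rm(a)} or {\rm(b)} holds at $y$.
\end{itemize}
Then $g'$ can be reached from $g$ by allowed jumps that change only gaps in $[a,y]$, in such a way that at each time at most six gaps differ from their values in $g$.
\end{lemma}

\begin{proof}
Since jumps can be undone, we may assume $g'_y<g_y$. We check that at each time at most four gaps other than $a$ and $y$ are modified.

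(i) We move the holes from $y$ to $a$ one at a time, using (R1). An intermediate gap that is large or equal to $0$ can receive a hole and pass it on. A maximal string of gaps equal to $1$ is crossed as follows. Its leftmost gap gives a hole to its left neighbor, then the next gap does the same, and so on. Finally the gap to the right of the string, which holds the traveling hole, refills the last one. At most three intermediate gaps are modified at any time.

(ii) By (i) it is enough to treat the case where $g_y$ is large and $g'_y$ is small. Using (i), lower $g_y$ to $2$ and $g_{y-1}$ to $0$. The jump (R2) turns this pair into $(1,1)$. Using (i) again, lower the two gaps to their required values.
\end{proof}

\begin{lemma}\label{lem:window}
Let $a<q<p$. Let $g$ and $g'$ agree outside $\{a\}\cup(q,p]$ and have the same sum $S$ on this set. Suppose that in both configurations the gaps $a$ and $p$ are large, and the gaps $a+1,\dots,q$ and $p+1$ are small. If $S\ge p-q+3$, then $g'$ can be reached from $g$ by allowed jumps that change only gaps in $[a,p]$, in such a way that at each time at most $p-q+6$ gaps differ from their values in $g$.
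\end{lemma}

\begin{proof}
We connect both configurations to the one in which $g_p=2$ and the gaps in $(q,p)$ vanish. Every change below is made by Lemma \ref{lem:moves} and is compensated at $a$.

First go through $(q,p]$ from left to right. Lower the end of each run to $2$ and every other gap to $0$. A large gap that is not the end of a run satisfies (a), and its left neighbor is already small when its turn comes, so this is possible. Now the nonzero gaps in $(q,p]$ are equal to $2$, and no two of them are adjacent.

Suppose that there is a nonzero gap in $(q,p)$, and let $y$ be the rightmost one. If $p-y>3$, use (b) to raise the gaps $p-2,p-4,\dots$ to $2$, stopping at $y+2$ or $y+3$. Now (b) holds at $y$, and we lower $g_y$ to $0$. Then we remove the auxiliary $2$'s, starting from the leftmost. We repeat this until no nonzero gap is left in $(q,p)$. After each application of Lemma \ref{lem:moves} the $2$'s in $(q,p]$ are nonadjacent, so they contain at most $p-q+1\le S-2$ holes. Hence the gap $a$ stays large, as required.
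\end{proof}

We record a special case. Let $a<p$ be the ends of two consecutive runs, and let the second run be $(q,p]$. Then $S\ge2+2(p-q)\ge p-q+3$. Hence:
\begin{itemize}
\item[(T)] a hole can be moved in either direction between the ends of two consecutive runs, as long as both stay large. If the right run has $L$ gaps, at most $L+6$ gaps are modified at each time.
\end{itemize}

\begin{proof}[Proof of ergodicity]
Let $g$ be a $\mu$-typical configuration, and let $g'$ be obtained from it by one jump to an empty site, allowed or not. Choose ends of runs $a$ and $p$ such that the two modified gaps lie in $(a+1,p)$. There are infinitely many ends of runs to the left of $a$ with value at least $3$. By (T) we can bring from them as many holes to $a$ as we wish. We then apply Lemma \ref{lem:window} with $q=a+1$, and send the borrowed holes back. Thus $g'$ is reached from $g$ in finitely many allowed jumps.

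Only finitely many particles have moved. It follows that, for $\nu_\rho$-almost every $\eta$ and every $x$, the configuration $\eta^{x,x+1}$ can be reached from $\eta$. An invariant function in $L^2(\nu_\rho)$ has zero Dirichlet form, so it is almost surely unchanged by allowed jumps. It is therefore unchanged by all finite permutations of sites, and it is constant by the Hewitt--Savage law.
\end{proof}

\subsection{Upper bound.}\label{subsec:upper}
We start with a standard estimate, \emph{cf.}~\cite{dfgw}.

\begin{lemma}\label{lem:reversal}
For every local $f\in L^2(\mu)$, we have $\E[X(t)^2]\le2tQ(f)+8E[f^2]$.
\end{lemma}

\begin{proof}
Let $Y=X(t)+f(g(t))-f(g(0))$. Write $Y=M+A$, where $A$ is the time integral of the drift and $M$ is the value of a martingale, with $\E[M^2]=tQ(f)$. Reversing time on $[0,t]$ preserves the law of the gap process and the value of $A$, and it changes the sign of $Y$. Hence $\E[YA]=0$, and $\E[Y^2]\le\E[(Y-A)^2]=tQ(f)$. The lemma follows by stationarity.
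\end{proof}

Let $\bar g=E[g_0]$, and take $f=\sum_{i=0}^{n-1}\big(1-\frac{i+1}n\big)(g_i-\bar g)$. Up to a constant, $x_0+f$ is the average of $x_0,\dots,x_{n-1}$. Therefore $Q(f)\le C/n$ and $E[f^2]\le Cn$. The choice $n=\lceil\sqrt t\,\rceil$ gives $\E[X(t)^2]\le C\sqrt t$ for $t\ge1$, at every density.

For the bound in (ii), let $L\ge3$. A window of $L$ consecutive gaps is \emph{locked} if, for some $0\le k\le L-2$, its first $k$ gaps are small and the remaining ones are large. The particle between the last two gaps of a locked window cannot jump.

\begin{lemma}\label{lem:lock}
A locked window can cease to be locked only when $k=L-2$, and only through the jump {\rm(R2)} that makes its gap number $L-1$ small.
\end{lemma}

\begin{proof}
Number the gaps of the window $1,\dots,L$. The type of gap $i$ changes only through (R2) at $i$, and this jump changes no other type. It is impossible for $i>k+1$, since gap $i-1$ is large. It is also impossible for $i<k$. Indeed, (a) fails because gap $i+1$ is small, and (b) fails because the first large gap to the right of $i$ is followed by another large gap. So a jump can only change $k$ by one, and the window stays locked unless $k$ becomes $L-1$.
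\end{proof}

Consider the windows $W_j=[(j-1)L,jL)$, $j\ge1$. They are locked independently, each with probability $u\ge\alpha^L$. For a large integer $M$, let $\kappa$ be the minimum of $M$ and the index of the first locked window, and put
\[
f=\sum_{i=0}^{\kappa L-2}(g_i-\bar g),\qquad\text{so that}\qquad x_0+f=x_{\kappa L-1}-(\kappa L-1)(\bar g+1).
\]
The index $\kappa$ depends only on the types, so $g_{\kappa L-1}$ has a bounded second moment. Wald's second identity, applied to the sums over the windows, then gives $E[f^2]\le CL/u$.

We now estimate $Q(f)$. A jump that preserves $\kappa$ changes $x_0+f$ only if it is a jump of particle $\kappa L-1$. This requires that none of $W_1,\dots,W_M$ is locked, so such jumps contribute at most $2(1-u)^M$. By reversibility, the jumps that decrease $\kappa$ contribute as much as those that increase it.

By Lemma \ref{lem:lock}, only one jump can increase $\kappa$ from $j$ to a larger value $\kappa'$. It requires that $W_1,\dots,W_{j-1}$ are not locked and that the first $L-2$ gaps of $W_j$ are small. This event has probability $(1-u)^{j-1}(1-\alpha)^{L-2}$. The resulting increment of $x_0+f$ is $\sum_{i=jL-1}^{\kappa'L-2}(g_i-\bar g)$, where $\kappa'$ is the minimum of $M$ and the index of the first locked window after $W_j$. This sum is independent of the event above, and its second moment is at most $CL/u$, as for $f$. Summing over $j$,
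\[
Q(f)\le CL(1-\alpha)^Lu^{-2}+2(1-u)^M .
\]
Apply Lemma \ref{lem:reversal} and let $M\to\infty$. We obtain
\[
\E[X(t)^2]\le CL\alpha^{-L}\Big\{1+t\Big(\frac{1-\alpha}{\alpha}\Big)^L\Big\}.
\]
If $\rho\le\rho_c$, then $\alpha>1/2$. Taking $L=\lceil\log t/\log(\alpha/(1-\alpha))\rceil$ gives $\E[X(t)^2]\le Ct^{\gamma(\rho)}\log t$.

\subsection{A block decomposition.}\label{subsec:blocks}
Put $\Lambda=\max\{1,\alpha/(1-\alpha)\}$, and fix $s$ such that
\begin{equation}\label{s}
0<s\le1/2,\qquad \alpha\Lambda^s<1 .
\end{equation}
If $\rho>\rho_c$, then $\alpha^3+\alpha<1$ and we may take $s=1/2$. If $\rho\le\rho_c$, we may take any positive $s<\gamma(\rho)$. Both lower bounds for $X(t)$ thus reduce to
\begin{equation}\label{goal}
\P\big(|X(t)|\ge c\,t^{s/2}\big)\ge c\qquad\text{for all large }t.
\end{equation}

In this subsection we divide the gaps $g_i$, $i\le0$, into independent blocks, in such a way that each long run can release its holes inside its own block. The construction uses three large integers $K$, $m_0$ and $m$, chosen in this order.

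\medskip

\emph{Cells.} An index $i\le-1$ is a \emph{post} if $g_{i-1}=0$, $g_i$ is large and $g_{i+1}=1$. Its \emph{excess} is $g_i-2$. Two such patterns cannot overlap. Read $g_0,g_{-1},\dots$ from right to left, and divide the sequence immediately to the left of each pattern. The pieces, called \emph{cells}, are i.i.d., and each contains one post. The \emph{shape} of a cell is the cell with its post set to $2$. The excess is independent of the shape and has the law of $g_0$. The \emph{size} $\sigma$ of a cell is the sum of $1+g_i$ over its shape. It has a finite exponential moment.

\medskip

\emph{Blocks.} Given $K$, choose $m_0$ so large that $K E[\sigma\one_{\{\sigma>m_0\}}]<1$. Number the cells from right to left, and let
\[
N=\min\Big\{n\ge1:\ \sum_{j=1}^n\big(K\sigma_j\one_{\{\sigma_j>m_0\}}-1\big)<0\Big\}.
\]
The first $N$ cells form the first \emph{block}, and we repeat the procedure on the remaining cells. The post of the leftmost cell of a block is its \emph{marker}. Let $e_k$ be the excess of the $k$-th marker, and let $\omega_k$ be the $k$-th block with its marker set to $2$. The excesses of the other posts are part of $\omega_k$. All the $\omega_k$ and $e_k$ are independent. The $\omega_k$ have a common law $\pi$, and the $e_k$ have the law of $g_0$.

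For a block $\omega$, let $|\omega|$ be the sum of $1+g_i$ over $\omega$. The weight $\pi(\omega)$ depends only on $|\omega|$ and on the number of gaps of $\omega$. The random walk defining $N$ has negative drift and exponential moments. Hence $N$, and then $|\omega|$, has a finite exponential moment.

If $j\le N$ and $\sigma_j>m_0$, then the increments of the walk with indices $j,\dots,N$ add up to at most $-1$, so $N-j\ge K\sigma_j$. We call the posts of the cells $j,\dots,j+K\sigma_j-1$ the \emph{reservoir} of cell $j$. They lie in the same block, and none of them is the marker.

\medskip

\emph{Cuts.} Let $m\ge\max\{m_0,4\}$. A run is \emph{long} if it has more than $m$ gaps. It then lies in a cell of size larger than $m_0$. If a long run ends at $p$, its \emph{cut points} are those of $p-m,p-2m,\dots$ that belong to it. To \emph{cut} at $j$ means to replace $(g_j,g_{j+1})$ by $(g_j+g_{j+1},0)$. Let $\beta\omega$ be obtained from $\omega$ by cutting all long runs at all their cut points. Then $\beta\omega$ has no long run.

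Each new $0$ is followed by at least two large gaps, so cuts neither create nor destroy posts. They also preserve the sizes of the cells. Hence $\beta\omega$ is a block with the same number of gaps as $\omega$, and
\[
|\beta\omega|=|\omega|,\qquad\pi(\beta\omega)=\pi(\omega).
\]
View $\omega$ as a word of $|\omega|$ particles and holes. A cut displaces one particle, and there are at most $|\omega|/m$ cut points. Let $\eps=\eps(m)>0$ be the entropy of a Bernoulli variable with mean $2/m$, so that $\eps\to0$ as $m\to\infty$. Since $\sum_{k\le2n/m}\binom nk\le e^{\eps n}$, we have:
\begin{itemize}
\item[(C)] a given word of length $n$ arises from at most $e^{\eps n}$ blocks by cutting at some or all of their cut points.
\end{itemize}

\medskip

\emph{The cost of a block.} Let $R$ be a run with $|R|$ gaps in a cell of size $\sigma>m_0$. Let $n_R$ be the number of posts with positive excess in the reservoir of this cell. Define
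\[
Y_R=\max\Big\{1,\frac{n_R+\sigma}{\theta K\sigma}\Big\}^{\sigma},\qquad
\tau(\omega)=e^{2\eps|\omega|}\Big(1+\sum_R\Lambda^{|R|}Y_R\Big),
\]
where the sum is over all such runs of $\omega$.

\begin{lemma}\label{lem:moment}
One can choose $K$, $m_0$ and $m$ so that, for $\omega$ with law $\pi$,
\[
E\big[\tau(\omega)^se^{\eps|\omega|}\big]<\infty\qquad\text{and}\qquad E\big[e^{3\eps|\omega|}\big]<\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{s} there are $s<s'<s''\le1$ with $\alpha\Lambda^{s''}<1$. Given the shapes of all cells, $n_R$ is binomial with parameters $K\sigma$ and $\theta$. Since $Y_R\le1+\exp\{(n_R-\theta K\sigma+\sigma)/(\theta K)\}$, Hoeffding's lemma gives
\[
E[Y_R\,|\,\text{shapes}]\le2e^{2\sigma/(\theta^2K)} .
\]
Let $L$ be the length of the longest run in the first cell. The event that this cell contains the index $-i$ depends only on $g_0,\dots,g_{-i+1}$. A union bound over $i$ therefore gives $\mu(L\ge k)\le E[\sigma]\alpha^k$, so $E[\Lambda^{s''L}]<\infty$. By subadditivity of $x\mapsto x^{s'}$, the bound $Y_R\ge1$, and Wald's identity,
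\[
E\Big[\Big(\sum_R\Lambda^{|R|}Y_R\Big)^{s'}\Big]\le2E[N]\,E\big[\sigma\Lambda^{s'L}e^{2\sigma/(\theta^2K)}\big].
\]
By H\"older's inequality, the last expectation is finite for large $K$. Fix such a $K$, and then $m_0$. Neither the sum over $R$ nor the law of $|\omega|$ depends on $m$. A second application of H\"older's inequality thus proves the lemma once $m$ is so large that $\eps$ is small enough.
\end{proof}

\subsection{Two path estimates.}\label{subsec:paths}
Let $\beta_kg$ be the configuration obtained from $g$ by replacing $\omega_k$ with $\beta\omega_k$. Let $D_kF$ be the increment of $F$ when one hole is added to the $k$-th marker. Put
\[
r=m+8,\qquad d=4r+3,\qquad \zeta_k=|\omega_k|+e_k+e_{k-1}+4 .
\]
We shall only modify blocks with $k\ge2$. Such a block is followed on the right by a gap equal to $0$, so its runs are runs of $g$.

\begin{lemma}\label{lem:paths}
For every bounded measurable $F$,
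\begin{align}
\sum_{k\ge2}E\Big[\one_{\{\omega_k\text{ has no long run}\}}\,\zeta_k^{-d}\,(D_kF-D_{k-1}F)^2\Big]&\le C\,\dir(F),\label{cross}\\
\sum_{k\ge2}E\Big[\tau(\omega_k)^{-1}(F\circ\beta_k-F)^2\Big]&\le C\,\dir(F).\label{cut}
\end{align}
\end{lemma}

\begin{proof}
For a finite interval $I$, put $\|g\|_I=\sum_{i\in I}(1+g_i)$. A \emph{short move in $I$} from $g$ is a sequence of allowed jumps that change only gaps in $I$, and along which at most $r$ gaps differ from their values in $g$ at each time. Let $\Osc_I(g)$ be the maximum of $(F(g')-F(g))^2$ over all $g'$ reached from $g$ by a short move in $I$. We first show that
\begin{equation}\label{osc}
\sum_IE\big[\|g\|_I^{-d}\Osc_I(g)\big]\le C\,\dir(F).
\end{equation}
Let $n=\|g\|_I$. Let $B(g)$ be the set of $g'$ with $\|g'\|_I=n$ that differ from $g$ in at most $r$ gaps, all of them in $I$. This set has at most $n^{2r}$ elements, so a short move without loops has at most $n^{2r}$ jumps. By the Cauchy--Schwarz inequality, $\Osc_I(g)$ is at most $n^{2r}$ times the sum of the squared increments of $F$ over all allowed jumps inside $I$ that start in $B(g)$. The relation $g'\in B(g)$ is symmetric, and related configurations have the same $\mu$-weight on $I$. Since $n\ge|I|$, each term of $\dir(F)$ receives in total a coefficient at most $C\sum_I|I|^{4r-d}$, where the sum is over the intervals containing a given index. This sum is finite because $d=4r+3$, and \eqref{osc} follows.

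\medskip

\emph{Proof of \eqref{cross}.} Let $I_k$ be the interval from the $k$-th marker to the $(k-1)$-th marker, and let $g^+$ be $g$ with one more hole at the latter. Then $\|g^+\|_{I_k}=\zeta_k$. If $\omega_k$ has no long run, repeated use of (T) carries this hole to the $k$-th marker, and this is a short move in $I_k$. Hence $(D_kF-D_{k-1}F)^2\le\Osc_{I_k}(g^+)$. The change of variables $g\mapsto g^+$ costs a factor $\theta^{-1}$, and the intervals $I_k$ are distinct. So \eqref{cross} follows from \eqref{osc}.

\medskip

\emph{Proof of \eqref{cut}.} Consider a block $\omega=\omega_k$, and let $I$ be the part of it strictly to the right of its marker. Then $|\omega|=\|g\|_I+4$. We construct a random chain of short moves in $I$ from $g$ to $\beta_kg$. The configurations at which these moves start are called \emph{stations}.

The long runs are cut one after another, from left to right. Consider a long run $R$, all earlier ones being already cut. Let $\sigma$ be the size of its cell, and let $a$ be the end of the preceding run, which lies in the same cell. Number the gaps of $R$ by $1,\dots,L$, and denote their original values by $g_1,\dots,g_L$. Choose independent variables $b_1,\dots,b_{L-1}$, each equal to $b\in\{0,1\}$ with probability $\theta^b/(1+\theta)$. Independently, order the $K\sigma$ posts of the reservoir uniformly at random. Put
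\[
\Delta_j=\sum_{i=1}^j(g_i-b_i),\qquad\text{so that}\qquad0=\Delta_0\le\Delta_1\le\dots\le\Delta_{L-1}\le\sigma .
\]

The first phase opens the run. For $j=1,\dots,L-1$, lower gap $j$ to $b_j$ by Lemma \ref{lem:moves}(ii), using (a) and putting the released holes at $a$. Then move these holes one at a time, by (T), to the next unused posts of the reservoir, one hole per post. Each transfer is a short move, because the runs to the left of $R$ are not long.

The second phase rebuilds the run with its cuts. Start with $p=L$, and let $p'=\max\{p-m,1\}$. Bring holes back from the reservoir to $a$, in the reverse order, until $\Delta_{p'-1}$ of them remain there. Then use Lemma \ref{lem:window} with $q=p'-1$ to give the gaps in $[p',p]$ their values in $\beta\omega$. The lemma applies because gap $p$ is large, gap $p+1$ is small, and the target values add up to at least $2(p-q)$. It uses up exactly the holes waiting at $a$, since cuts preserve the sum of the first $p-1$ gaps and that of the first $p'-1$ gaps. If $p'>1$, then $p'$ is a cut point, and we repeat the step with $p'$ in place of $p$. If $p'=1$, the run is cut and the reservoir is restored.

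Every station met while treating $R$ has the following form, for some $0\le j<L$:
\begin{itemize}
\item some cuts have been made, and the first $j$ gaps of $R$ have been replaced by $b_1,\dots,b_j$;
\item the first $\Delta$ posts of the reservoir hold one additional hole each, where $\Delta_{j_0}\le\Delta\le\Delta_j$ and $j_0=\max\{j-m,0\}$;
\item the remaining $\Delta_j-\Delta$ holes wait at $a$.
\end{itemize}
The whole chain has at most $C|\omega|$ stations, and they have the same $\mu$-weight on $I$ as $g$. By the Cauchy--Schwarz inequality, $(F(\beta_kg)-F(g))^2$ is at most $C|\omega|$ times the sum of $\Osc_I$ over the stations. In view of \eqref{osc}, it therefore suffices to show that, for every $I$ and every $\hat g$,
\begin{equation}\label{congestion}
\sum_g\tau(\omega)^{-1}\,v(g,\hat g)\le C\,\|\hat g\|_I^{-d-1}.
\end{equation}
Here $g$ ranges over the configurations in which $I$ comes from a block $\omega$ as above, and $v(g,\hat g)$ is the expected number of stations equal to $\hat g$ in the chain started at $g$. For all nonzero terms, $|\omega|=\|\hat g\|_I+4$.

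To each station attach the following \emph{data}: the phase, the positions of $R$ and $a$, the integers $\sigma$, $n_R$, $j$, $\Delta$ and $\Delta_{j_0}$, and the original values $g_{j_0+1},\dots,g_j$. Different stations of one chain have different data. The number of possible data is at most $|\omega|^C$, with $C$ depending on $m$.

Fix $\hat g$ and the data. They determine $b_1,\dots,b_j$ and the number of holes waiting at $a$. They also determine the reservoir, which consists of the $K\sigma$ nearest posts to the left of $R$. To recover $g$ we must still choose three things.
\begin{enumerate}
\item The set of $\Delta$ posts that hold an additional hole. After the waiting holes are removed, these posts have positive excess. If any $g$ is compatible with the data, at most $n_R+\sigma$ posts of the reservoir have this property. The random set is uniform among the subsets of size $\Delta$, so the admissible sets have total probability at most $\big((n_R+\sigma)/(K\sigma)\big)^{\Delta}$.
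\item The values $g_1,\dots,g_{j_0}\ge2$, whose sum $S_0=\Delta_{j_0}+b_1+\dots+b_{j_0}$ is known. Since $\sum_{k\ge2}\theta^k=\alpha/\rho$, there are at most $\theta^{-S_0}(\alpha/\rho)^{j_0}$ choices. We multiply this by the probability $\prod_{i\le j_0}\big(\theta^{b_i}/(1+\theta)\big)$ of drawing $b_1,\dots,b_{j_0}$. As $\rho(1+\theta)=1-\alpha$, the product is
\[
\theta^{-\Delta_{j_0}}\Big(\frac{\alpha}{1-\alpha}\Big)^{j_0}\le\theta^{-\Delta}\Lambda^{|R|}.
\]
\item The cuts to be undone. By (C) there are at most $e^{\eps|\omega|}$ choices.
\end{enumerate}
Since $\Delta\le\sigma$, the stations with the given data contribute at most $e^{\eps|\omega|}\Lambda^{|R|}Y_R$ to $\sum_gv(g,\hat g)$. This number is determined by the data, and it is at most $e^{-\eps|\omega|}\tau(\omega)$ for every compatible $g$. Thus the left-hand side of \eqref{congestion} is at most $|\omega|^Ce^{-\eps|\omega|}$. This proves \eqref{congestion} and the lemma.
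\end{proof}

\subsection{Lower bound.}\label{subsec:lower}
Let $n$ be a large integer. We construct a function $G$ that detects a transfer of holes across $n$ blocks, and whose correlations are controlled by the Dirichlet form.

By Lemma \ref{lem:moment} and Markov's inequality, there is $T=Cn^{1/s}$ such that $\pi(\tau>T)\le1/(2n)$. For a block $\omega$ and an integer $l\ge0$, put
\[
\chi(\omega)=\frac{\one_{\{\tau(\omega)\le T\}}}{\pi(\tau\le T)},\qquad
\varphi_l(\omega)=\Big(1-\frac{l}{\tau(\omega)^s}\Big)^+ .
\]
Sample $\omega$ from $\chi\pi$, and replace it by $\beta\omega$ with probability $\varphi_l(\omega)$. This describes a block at distance $l$ from the transported hole. Because $\beta$ preserves $\pi$-weights, the resulting density with respect to $\pi$ is
\[
h_l(\omega')=\chi(\omega')\big(1-\varphi_l(\omega')\big)+\sum_{\omega:\,\beta\omega=\omega'}\chi(\omega)\varphi_l(\omega).
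\]
Note that $h_0$ vanishes on blocks with a long run, and that $h_0(\omega)\le2e^{\eps|\omega|}$ by (C). Using $E[(\chi-1)^2]\le1/n$, (C) and the Cauchy--Schwarz inequality, we find
\[
1\le E[h_l^2]=1+E[(h_l-1)^2]\le1+\frac Cn+CE\big[\varphi_l^2e^{\eps|\omega|}\big].
\]
Since $\sum_{l\ge0}\varphi_l^2\le2\tau^s$, Lemma \ref{lem:moment} gives, uniformly in $n$,
\begin{equation}\label{product}
\prod_{l=0}^{2n}E[h_l^2]\le C .
\end{equation}

For $1\le k\le2n+1$, define
\[
H_k=\prod_{j=2}^{2n}h_{|j-k|}(\omega_j),\qquad A_k=\min\{k-1,\,2n+1-k\},\qquad\xi_k=\xi(e_k),
\]
and set
\[
G=\sum_{k=1}^{2n}(A_{k+1}-A_k)H_k\xi_k .
\]
We have $H_k\ge0$ and $E[H_k]=1$, and \eqref{product} gives $E[H_k^2]\le C$.

\begin{lemma}\label{lem:G}
We have $E[G^2]\le Cn$. Moreover, for every bounded measurable $F$,
\[
E[GF]^2\le C\,n^{1+1/s}\,\dir(F).
\]
\end{lemma}

\begin{proof}
The $\xi_k$ are i.i.d., centered, and independent of all the $\omega_j$. This gives the first bound.

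By \eqref{ibp}, $E[U\xi_kF]=E[U\,D_kF]$ whenever $U$ is an integrable function of the $\omega_j$. Since $A_1=A_{2n+1}=0$, a summation by parts yields
\begin{equation}\label{split}
E[GF]=\sum_{k=2}^{2n}A_kE\big[H_k(D_{k-1}F-D_kF)\big]+\sum_{k=1}^{2n}A_{k+1}E\big[(H_k-H_{k+1})\xi_kF\big].
\end{equation}
The weight $H_k$ contains the factor $h_0(\omega_k)$, so it vanishes when $\omega_k$ has a long run. By Lemma \ref{lem:moment} and \eqref{product}, $E[H_k^2\zeta_k^d]\le C$. The Cauchy--Schwarz inequality and \eqref{cross} then bound the square of the first sum in \eqref{split} by $Cn^3\dir(F)$. This is enough because $s\le1/2$.

For the second sum, we change the factors of $H_k$ one at a time:
\[
H_k-H_{k+1}=\sum_{j=2}^{2n}H_{k,j}\,\big(h_{|j-k|}-h_{|j-k-1|}\big)(\omega_j),
\]
where
\[
H_{k,j}=\prod_{i=2}^{j-1}h_{|i-k|}(\omega_i)\prod_{i=j+1}^{2n}h_{|i-k-1|}(\omega_i).
\]
The weight $H_{k,j}$ does not depend on $\omega_j$, and $E[H_{k,j}^2]\le C$ by \eqref{product}. For every bounded function $\Phi$ of one block, the definition of $h_l$ gives
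\[
E[h_l\Phi]=E[\chi\Phi]+E\big[\chi\varphi_l\,(\Phi\circ\beta-\Phi)\big].
\]
Hence the second sum in \eqref{split} equals $\sum_{j=2}^{2n}E\big[\chi(\omega_j)(F\circ\beta_j-F)\,\Xi_j\big]$, where
\[
\Xi_j=\sum_{k=1}^{2n}A_{k+1}\,\xi_k\,H_{k,j}\,\big(\varphi_{|j-k|}-\varphi_{|j-k-1|}\big)(\omega_j).
\]
The differences of $\varphi$ in this formula are at most $\tau(\omega_j)^{-s}$ in absolute value, and their absolute values add up to at most $2$. By orthogonality of the $\xi_k$,
\[
E[\Xi_j^2\,|\,\omega_j]\le Cn^2\tau(\omega_j)^{-s}.
\]
By the Cauchy--Schwarz inequality and \eqref{cut}, the square of the second sum is at most
\[
Cn^3E\big[\chi^2\tau^{1-s}\big]\dir(F)\le Cn^3T^{1-2s}E[\tau^s]\,\dir(F)\le Cn^{1+1/s}\dir(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Take $n=\lfloor t^s\rfloor$. Let $S=\sum_{i=-n+1}^0(g_i-\bar g)$, and for a constant $M>1$ let
\[
F=\max\big\{-M,\min\{S/\sqrt n,\,M\}\big\}.
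\]
We have $D_kF\ge0$. Moreover $D_kF=0$ for $k>n$, since the $k$-th marker then lies outside $(-n,0]$. Therefore $E[GF]=\sum_{k\le n}E[H_kD_kF]$, and every term of this sum is nonnegative.

For $\delta\in(0,1)$, let $\mathcal A$ be the event that the first $\lfloor\delta n\rfloor$ blocks lie in $(-n,0]$ and that $|S|\le(M-1)\sqrt n$. On $\mathcal A$ we have $D_kF=n^{-1/2}$ for all $k\le\delta n$. By the Markov and Chebyshev inequalities, $\mu(\mathcal A^c)\le C\delta+C(M-1)^{-2}$. So we can fix $\delta$ and $M$, independently of $n$, such that
\[
E[H_k\one_{\mathcal A}]\ge1-\big(E[H_k^2]\,\mu(\mathcal A^c)\big)^{1/2}\ge\frac12 .
\]
For large $n$ this gives
\begin{equation}\label{overlap}
E[GF]\ge c\sqrt n .
\end{equation}

Let $P_t$ be the semigroup of the gap process, and put
\[
v=E[F(F-P_tF)]=\frac12\,\E\big[(F(g(t))-F(g(0)))^2\big].
\]
For $x\ge0$, both $(1-e^{-x})^2$ and $xe^{-2x}$ are at most $1-e^{-x}$. By the spectral theorem, $E[(F-P_tF)^2]\le v$ and $\dir(P_tF)\le v/t$. Since $n^{1/s}\le t$, Lemma \ref{lem:G} yields
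\[
E[GF]=E[G(F-P_tF)]+E[G\,P_tF]\le C\sqrt{nv}.
\]
Together with \eqref{overlap}, this shows that $v\ge c$.

The function $F$ is bounded, and it is a $1$-Lipschitz function of $S/\sqrt n$. Hence $S$ changes during $[0,t]$ by at least $c\sqrt n$ with probability at least $c$. This change is the difference between the displacements of the particles $1$ and $-n+1$. By shift invariance of the gap process, each of the two displacements has the law of $X(t)$. This proves \eqref{goal}.
\end{proof}

\subsection{The current.}\label{subsec:current}
Because the order of the particles is preserved, $J_{-1,0}(t)$ is the number of particles in $[0,X(t)-1]$ at time $t$ if $X(t)\ge0$. If $X(t)<0$, it is minus the number of particles in $[X(t),-1]$. In particular $|J_{-1,0}(t)|\le|X(t)|$, which gives the upper bounds for the current.

For the lower bounds, let $\tilde\eta_t$ be the configuration at time $t$ as seen from the tagged particle, and put
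\[
W_t=\sup_{k\ge0}\max\Big\{\frac{\rho k}2-\sum_{x=-k}^{-1}\tilde\eta_t(x),\ \frac{\rho k}2-\sum_{x=0}^{k-1}\tilde\eta_t(x)\Big\}.
\]
Then $|J_{-1,0}(t)|\ge\frac\rho2|X(t)|-W_t$. The law of $\tilde\eta_t$ is $\nu_\rho^*$ for every $t$. So the law of $W_t$ does not depend on $t$, and $W_t$ is finite by the law of large numbers. Hence \eqref{goal} also holds for $J_{-1,0}(t)$, and the proof of Theorem \ref{thm:main_1} is complete. \qed

\end{document}
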